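\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\pp}{\mathfrak p}
\title{No four collinear points and few visible points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\pagestyle{plain}
\begin{abstract}
There are planar sets of $n$ points, no four of them collinear, in which
at most $n^{o(1)}$ points are pairwise visible. More precisely, forcing
four collinear points or $t$ pairwise visible points takes at least
$\exp\bigl((\log t)^{6/5-o(1)}\bigr)$ points.
\end{abstract}
\maketitle

\section{Introduction}

For a finite set $P\subset\R^2$, a \emph{blocker} of two distinct points
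of $P$ is a point of $P$ lying strictly between them. A pair without a
blocker is \emph{visible}, and the visible pairs are the edges of the
\emph{visibility graph} $G(P)$. Given $s,t\ge3$, write $N(s,t)$ for the
smallest $n$ such that $n$ or more points, finite in number, always
include $s$ collinear points or $t$ pairwise visible ones. If there is no
such $n$, put $N(s,t)=\infty$.

The \emph{big-line--big-clique conjecture} of K\'ara, P\'or, and
Wood~\cite{KPW} says that $N(s,t)$ is always finite. Since $N(3,t)=t$,
the problem begins at $s=4$. Finiteness was shown for $t\le4$
in~\cite{KPW} and for $t=5$ in~\cite{Abel}, and $N(s,5)=O(s^2)$ by
Bar\'at et al.~\cite{Barat}. Recently Bonnet~\cite{Bonnet} showed that
$N(4,6)$ is finite, Cambie~\cite{Cambie} brought the bound down to $880$,
and Bhattacharya et al.~\cite{BDIMS} replaced $K_6$ by $K_7$ minus an
edge. Sarkar~\cite{Sarkar} found cliques of linear size in sets with
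bounded collinearity and $O(|P|)$ ordinary lines.

The lower bounds we know from the literature are polynomial in $t$. A
generic projection of the grid $\{1,\ldots,s-1\}^d$, colored by parity,
shows that $N(s,2^d+1)>(s-1)^d$. For $s=4$, Aloupis et
al.~\cite{Aloupis} did better: their examples give
$N(4,t+1)>t^{1.79\ldots}$ for infinitely many $t$. We prove that no
polynomial is large enough, even for $s=4$.

\begin{theorem}\label{main}
For all sufficiently large $t$,
\[
        N(4,t)>\exp\left(\frac{(\log t)^{6/5}}{\log\log t}\right).
\]
\end{theorem}

As $N(s,t)$ is nondecreasing in $s$, the trivial case $s=3$ is thus the
only one in which $N(s,t)$ is bounded by a polynomial in $t$.
Theorem~\ref{main} does not decide whether $N(4,t)$ is finite.

K\'ara's weaker version of the conjecture (see~\cite{PW}) asks for a large
chromatic number instead of a large clique. The bounds on $N(4,6)$
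in~\cite{Bonnet,Cambie} are deduced from a case of this version, due to
Hujter and Kisfaludi-Bak~\cite{HKB}. Pfender~\cite{Pfender} showed that
the two parameters can be far apart when long lines are allowed. They can
be far apart without four collinear points as well.

\begin{theorem}\label{ramsey}
For all sufficiently large $n$ there is a set $P$ of $n$ points in the
plane, no four collinear, such that $G(P)$ has clique number at most
$\exp\bigl((\log n)^{5/6}\log\log n\bigr)$ and independence number
$O(\log^3 n)$. In particular, its chromatic number is
$\Omega(n/\log^3n)$.
\end{theorem}

The quasipolynomial shape of Theorem~\ref{main} is the correct one for a
wide class of sets. Call $\mu\in(0,1)$ a \emph{ratio} of $P$ if
$(1-\mu)x+\mu y\in P$ for some distinct $x,y\in P$. The sets that prove
Theorem~\ref{main} have at most $t$ ratios. Adapting the use of Freiman's
theorem in~\cite{Pach,PW} gives the following counterpart.

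\begin{theorem}\label{upper}
There is an absolute constant $C$ such that, for $s,t\ge3$ and $r\ge1$,
a finite planar set with at most $r$ ratios, no $s$ collinear points, and
no $t$ pairwise visible points has at most
$\exp\bigl((\log(rst))^C\bigr)$ points.
\end{theorem}

So among sets with at most $t$ ratios, the extremal size for $s=4$ is
$\exp\bigl((\log t)^{\Theta(1)}\bigr)$. We make no claim that the exponent
$6/5$ is optimal, and we do not know whether the restriction on ratios can
be dropped.

Our construction draws on several earlier ideas. Projections of lattice
points on spheres, in the manner of Behrend~\cite{Behrend}, were used for
blocking by Pach~\cite{Pach} and Matou\v sek~\cite{Matousek}. Solymosi and
Stojakovi\'c~\cite{SS} used concentric spheres to get $n^{2-o(1)}$
collinear $k$-tuples with no $k+1$ collinear points. That is not enough
here: the points on their innermost sphere all see each other, whereas we
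need a blocked pair in \emph{every} large subset. Colorings by $2$-adic
valuations with two colors on each line appear in Monsky's
work~\cite{Monsky}. Number fields of large degree with split primes are
central to the disproof of the unit distance conjecture (see~\cite{Unit},
and also~\cite{Pohoata}). Finally, we pass to a spread subset as
in~\cite{ALWZ}, and take union bounds over small samples, as is done for
random Cayley graphs (see~\cite{AP} and its references).

\section{Proof}

We first describe the idea informally. A line meets only two parity
classes of $\Z^d$. If each class is restricted to its own random sphere
around the origin, then a line keeps at most four points, arranged as in
Figure~\ref{quad}. Such quadruples disappear if we also prescribe the
second binary digits of a point as a random function of its parity class.
But a potential blocker passes this last test with probability only
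$2^{-d}$, and there are only $2^d$ classes to try. We therefore replace
$\Z$ by a ring in which $2$ has $g$ prime factors. There are then $2^{gd}$
classes, while the test is still needed at just one prime.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=.75cm,y=.75cm,font=\small,
  point/.style={circle,fill=black,inner sep=1.7pt},
  hollow/.style={circle,draw=black,fill=white,inner sep=1.7pt}]
  \draw[fill=black!4] (0,0) circle (2.6);
  \draw[fill=black!11] (0,0) circle (1.5);
  \draw (-3.8,1)--(3.8,1);
  \draw[dashed] (0,0)--(0,1);
  \fill (0,0) circle (.04);
  \node[below] at (0,0) {$0$};
  \node[point,label=above left:$x$] at (-2.4,1) {};
  \node[point,label=above right:$x'$] at (2.4,1) {};
  \node[hollow,label=above left:$y$] at (-1.118,1) {};
  \node[hollow,label=above right:$y'$] at (1.118,1) {};
\end{tikzpicture}
\caption{Four collinear points on two concentric spheres satisfy
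$x+x'=y+y'$.}
\label{quad}
\end{figure}

Throughout this section $j$ is a sufficiently large integer, and
\[
 g=2^j,\quad h=j^2,\quad M=2^h,\quad m=M^g,\quad
 \Lambda=g^2h,\quad D=g^3h,\quad d=g^4h .
\]
Thus $m^g=2^\Lambda$, $D=g\Lambda$, and $d=gD$. We will find $2^{D^2/2}$
points with no four collinear and no $T$ pairwise visible, where
\[
                         T=2^{22D^2/g}.
\]

\begin{lemma}\label{field}
There is a totally real number field $K\subset\R$ of degree $g$, with ring
of integers $\OO$ and real embeddings $\sigma_1,\ldots,\sigma_g$, such
that
\begin{enumerate}
\item[(a)] $2\OO=\pp_1\cdots\pp_g$ for distinct prime ideals $\pp_i$;
\item[(b)] for every $\xi\in\R^g$ there is $z\in\OO$ with
$|\sigma_i(z)-\xi_i|<M/4$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_1,\ldots,p_j$ be the first $j$ primes exceeding $7$. Multiply
$p_\ell$ by one of $1,3,5,7$ to obtain an integer $A_\ell\equiv1\pmod8$.
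Bertrand's postulate gives $A_\ell<2^{\ell+6}$. No nonempty product of
distinct $A_\ell$ is a square, so $K=\Q(\sqrt{A_1},\ldots,\sqrt{A_j})$ is
totally real of degree $g$. The prime $2$ splits in each
$\Q(\sqrt{A_\ell})$, and hence splits completely in $K$. This is~(a).

The $g$ products of distinct $\sqrt{A_\ell}$ lie in $\OO$ and form a basis
of $K$. Their images under $(\sigma_1,\ldots,\sigma_g)$ therefore form a
basis of $\R^g$. Expand $\xi$ in this basis and round the coefficients to
the nearest integers. Each coordinate changes by at most
\[
 \frac12\prod_{\ell=1}^j\bigl(1+\sqrt{A_\ell}\bigr)
 \le 2^{j(j+1)/4+4j}<\frac M4. \qedhere
\]
\end{proof}

For a positive integer $H$, let $\OO[H]$ consist of the $z\in\OO$ with
$0\le\sigma_i(z)\le H$ for all $i$. A nonzero element of $\OO$ has norm at
least $1$ in absolute value, so $z$ is determined by the integers
$\lfloor\sigma_i(z)\rfloor$. Hence $|\OO[H]|\le(H+1)^g$. Cutting $[0,m]^g$
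into cubes of side $M$ and applying Lemma~\ref{field}(b) to their centers
gives $|\OO[m]|\ge(m/M)^g$. Put
\[
 \Omega=\OO[m]^d\subset\R^d,\qquad V=\OO[dm^2],\qquad R=|V|.
\]
The sum of the squares of the coordinates of $x\in\Omega$ is denoted by
$Q(x)$, and it belongs to $V$. Since $dm^2+1\le m^3$, the estimates above
give
\begin{equation}\label{sizes}
 2^{(1-1/g)D^2}\le|\Omega|\le2^{2D^2},\qquad R^g\le2^{3D}.
\end{equation}

Let $v_i$ be the valuation at $\pp_i$. Congruences between vectors are
coordinatewise. By Lemma~\ref{field}(a) we have $\OO/\pp_i\cong\Z/2\Z$,
$\OO/\pp_i^2\cong\Z/4\Z$, and $v_i(2)=1$. The \emph{$i$-color} of
$x\in\OO^d$ is the vector $c_i(x)\in\{0,1\}^d$ congruent to $x$ modulo
$\pp_i$, and its \emph{full color} is $c(x)=(c_1(x),\ldots,c_g(x))$.
Define $e(x)\in\{0,1\}^d$ by
\[
                 x\equiv c_1(x)+2e(x)\pmod{\pp_1^2}.
\]
Given functions $\varphi_1,\ldots,\varphi_g\colon\{0,1\}^d\to V$ and
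$\psi\colon(\{0,1\}^d)^g\to\{0,1\}^d$, let
\begin{align*}
 S_0&=\{x\in\Omega:\ Q(x)=\varphi_i(c_i(x))\text{ for }i=1,\ldots,g\},\\
 S&=\{x\in S_0:\ e(x)=\psi(c(x))\}.
\end{align*}

\begin{lemma}\label{nofour}
For every choice of the functions $\varphi_i$ and $\psi$, no four points
of $S$ are collinear.
\end{lemma}
\begin{proof}
Collinear points of $\OO^d$ have at most two $i$-colors. Indeed, let
$x,y,z$ be collinear with $c_i(x)\ne c_i(y)$, and write $z-x=\tau(y-x)$
with $\tau\in K$. Some coordinate of $y-x$ has valuation $0$, so
$v_i(\tau)\ge0$. Thus $\tau$ is $0$ or $1$ modulo $\pp_i$, and $z$ has the
$i$-color of $x$ or of $y$.

Suppose that a line contains four points of $S$. The function $Q$ takes
each value at most twice on the line, and points of $S$ with the same
$i$-color have the same value of $Q$. So, for every $i$, the $i$-colors
divide the four points into two pairs, and these pairs are the level sets
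of $Q$. In particular, the division does not depend on $i$. Calling the
pairs $x,x'$ and $y,y'$, we have
\[
        c(x)=c(x'),\qquad c(y)=c(y'),\qquad c_1(x)\ne c_1(y).
\]
The definition of $S$ now gives $e(x)=e(x')$ and $e(y)=e(y')$, so
$x\equiv x'$ and $y\equiv y'$ modulo $\pp_1^2$. The midpoint of either
pair is the point of the line closest to the origin, so $x+x'=y+y'$.
Therefore
\[
        2(x-y)=(x-x')-(y-y')\equiv0\pmod{\pp_1^2}.
\]
Since $v_1(2)=1$, this contradicts $c_1(x)\ne c_1(y)$.
\end{proof}

We next specify where to look for blockers. For $k\in\Z^g$ write
$|k|=\sum_ik_i$ and $I_k=\prod_i\pp_i^{k_i}$. Let $\KK$ be the set of all
$k$ with $k_i\ge h$ for every $i$ and $|k|\le\Lambda$. Note that
$|\KK|\le\Lambda^g\le|\Omega|$.

\begin{lemma}\label{ratio}
For each $k\in\KK$ there is $\mu_k\in I_k^{-1}$ such that, for all $i$,
\[
     v_i(\mu_k)=v_i(1-\mu_k)=-k_i\qquad\text{and}\qquad0<\sigma_i(\mu_k)<1.
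\]
\end{lemma}
\begin{proof}
By the Chinese remainder theorem there is $\nu\in I_k^{-1}$ with
$v_i(\nu)=-k_i$ for all $i$. For $z\in\OO$ we have
$v_i(2z/M)\ge1-h>-k_i$, so $\nu+2z/M$ has the same two properties. By
Lemma~\ref{field}(b), we can choose $z$ so that every conjugate of
$\mu_k=\nu+2z/M$ is at distance less than $1/2$ from $1/2$. Finally,
$v_i(1-\mu_k)=v_i(\mu_k)$ because $v_i(\mu_k)<0$.
\end{proof}

Fix such numbers $\mu_k$. For $x,x'\in\Omega$ with $x\equiv x'\pmod{I_k}$,
put
\[
                 y_k(x,x')=x+\mu_k(x'-x).
\]
This point has coordinates in $\OO$, and under every embedding it is a
convex combination of $x$ and $x'$. Hence it lies in $\Omega$. If
$x\ne x'$, it lies strictly between $x$ and $x'$. For $x,x',x''\in\Omega$
in one class modulo $I_k$, the valuations in Lemma~\ref{ratio} show that
\begin{equation}\label{colors}
\begin{aligned}
 c_i(y_k(x,x'))=c_i(y_k(x,x''))&\iff x'\equiv x''\pmod{I_k\pp_i},\\
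 c_i(y_k(x',x))=c_i(y_k(x'',x))&\iff x'\equiv x''\pmod{I_k\pp_i}.
\end{aligned}
\end{equation}
The next lemma finds, in any large set, a place where these colors vary a
lot. Set
\[
             \kappa=2^{20D},\qquad u=2^{4D},\qquad w=2^{2d}.
\]

\begin{lemma}\label{spread}
Let $B\subseteq\Omega$ with $|B|\ge T$. There are $k\in\KK$ and a nonempty
set $X\subseteq B$, contained in one class modulo $I_k$, with the
following property. For every $J\subseteq\{1,\ldots,g\}$, each class
modulo $I_k\prod_{i\in J}\pp_i$ contains at most $\kappa^{-|J|}|X|$ points
of $X$.
\end{lemma}
\begin{proof}
Consider all pairs $(k,X)$ such that $k_i\ge h$ for every $i$,
$|k|\le\Lambda+g$, and $X$ is a subset of $B$ contained in one class
modulo $I_k$. Choose one that maximizes $|X|\kappa^{|k|}$. There are
$M^{gd}=2^{D^2/g}$ classes modulo $I_{(h,\ldots,h)}=M\OO$, so
\[
   |X|\kappa^{|k|}\ge\frac{T}{M^{gd}}=2^{21D^2/g}
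   >2^{20D^2/g+20d}=\kappa^{\Lambda+g}.
\]
Thus $X$ contains two distinct points. A nonzero coordinate of their
difference is an element of $I_k$ whose conjugates have absolute value at
most $m$. Comparing norms gives $2^{|k|}\le m^g=2^\Lambda$, so $k\in\KK$.
In particular, increasing $k_i$ by one for every $i\in J$ keeps
$|k|\le\Lambda+g$, and the required bound follows from maximality.
\end{proof}

An \emph{array of size $q$} consists of an element $k\in\KK$ and two
sequences $x_1,\ldots,x_q$ and $x'_1,\ldots,x'_q$ of points of $\Omega$,
all in one class modulo $I_k$. It has $q^2$ \emph{entries}, the one in
position $(a,b)$ being $y_k(x_a,x'_b)$. This entry is \emph{proper} if
$x_a\ne x'_b$.

\begin{lemma}\label{choice}
The functions $\varphi_i$ and $\psi$ can be chosen so that
$|S|\ge2^{D^2/2}$ and the following hold.
\begin{enumerate}
\item[(A)] If the entries of an array of size $u$ have pairwise distinct
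$i$-colors for every $i$, then one of them lies in $S_0$.
\item[(B)] If an array of size $w$ has at least $w^2/(4u^2)$ proper
entries that lie in $S_0$ and have pairwise distinct full colors, then it
has a proper entry in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose all values of all the functions independently and uniformly.
By~\eqref{sizes}, the number of arrays of size $q$ is at most
$|\KK||\Omega|^{2q}\le2^{6D^2q}$.

In an array as in~(A), different entries involve different values of every
$\varphi_i$. They therefore lie in $S_0$ independently, each with
probability $R^{-g}$. The probability that none does is at most
\[
          \exp(-u^2R^{-g})\le\exp(-2^Du).
\]
For~(B), condition on the functions $\varphi_i$, which determine $S_0$.
Entries in $S_0$ with distinct full colors lie in $S$ independently, each
with probability $2^{-d}$. So an array violates~(B) with probability at
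most
\[
   \exp\left(-\frac{2^{-d}w^2}{4u^2}\right)
   =\exp(-2^{d-8D-2}w)\le\exp(-2^Dw).
\]
Consequently (A) or (B) fails with probability at most
\[
   \sum_{q\in\{u,w\}}\bigl(2^{6D^2}\exp(-2^D)\bigr)^q
   \le2^{-2D^2}\le\frac1{|\Omega|}.
\]
These outcomes contribute at most $1$ to the expectation of $|S|$, which
equals
\[
   |\Omega|R^{-g}2^{-d}\ge2^{(1-1/g)D^2-3D-d}\ge2^{D^2/2}+1.
\]
Hence some outcome satisfies (A), (B), and $|S|\ge2^{D^2/2}$.
\end{proof}

\begin{lemma}\label{block}
Let $S$ be as in Lemma~\ref{choice}. Every set $B\subseteq\Omega$ with
$|B|\ge T$ contains two distinct points with a point of $S$ strictly
between them.
\end{lemma}
\begin{proof}
Take $k$ and $X$ from Lemma~\ref{spread}. Form a random array with this
$k$ by choosing all $x_a$ and $x'_b$ independently and uniformly from $X$.
As $|X|\ge\kappa$, a given entry is improper with probability at most
$1/\kappa$. For two different positions, one of the sampled points occurs
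in the first but not in the second. Condition on all the other sampled
points. Then~\eqref{colors} and Lemma~\ref{spread} show that the two
entries have the same $i$-color with probability at most $1/\kappa$, and
the same full color with probability at most $\kappa^{-g}$.

First let the array have size $u$. The probability that it has an improper
entry, or two entries with the same $i$-color for some $i$, is at most
\[
      \frac1\kappa\left(u^2+g\binom{u^2}2\right)\le\frac{gu^4}\kappa<\frac12.
\]
By~(A), with probability at least $1/2$ it has a proper entry in $S_0$.
It follows that a uniformly random pair $(x,x')\in X^2$ satisfies
$x\ne x'$ and $y_k(x,x')\in S_0$ with probability at least $1/(2u^2)$.

Now let the array have size $w$. The expected number of proper entries in
$S_0$ is at least $w^2/(2u^2)$. The expected number of pairs of entries
with the same full color is at most $w^4\kappa^{-g}=2^{-12d}<1$. Discard
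one entry from each such pair. For some outcome, at least
\[
             \frac{w^2}{2u^2}-1\ge\frac{w^2}{4u^2}
\]
proper entries in $S_0$ remain, and they have distinct full colors.
By~(B), this array has a proper entry in $S$. That entry lies strictly
between two points of $X\subseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be as in Lemma~\ref{choice}. A generic linear map $\R^d\to\R^2$ is
injective on $S$ and sends its noncollinear triples to noncollinear
triples, since this only requires finitely many nonzero polynomials in the
entries of the map not to vanish. It also preserves the order and the
ratio of each collinear triple. By Lemmas~\ref{nofour} and~\ref{block},
the image $P_j$ of $S$ has no four collinear points and no $T$ pairwise
visible points. In terms of $j$,
\begin{equation}\label{final}
    \log_2|P_j|\ge\tfrac12\cdot2^{6j}j^4,\qquad\log_2T=22\cdot2^{5j}j^4.
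\end{equation}
Each ratio of $P_j$ is a quotient of two differences of elements of
$\OO[m]$. So there are at most $(2m+1)^{2g}\le2^{4\Lambda}\le T$ ratios,
as stated in the introduction.

Given a large $t$, take the largest $j$ for which $T\le t$. Then
$2^{5j}j^4=\Theta(\log t)$ and $j=O(\log\log t)$. Thus, for an absolute
constant $\gamma>0$,
\[
  \log N(4,t)>\log|P_j|
  \ge\frac{\log2}{2}\cdot\frac{(2^{5j}j^4)^{6/5}}{j^{4/5}}
  \ge\frac{\gamma(\log t)^{6/5}}{(\log\log t)^{4/5}},
\]
which implies the theorem.
\end{proof}

\section{Proofs of the two complements}

We use Tur\'an's theorem in the following form: a $K_t$-free graph on $q$
vertices has at least $q^2/(2t)-q/2$ nonadjacent pairs. The first step of
the next proof is the greedy argument for rainbow subgraphs
(cf.~\cite{Babai}).

\begin{lemma}\label{thin}
Let $P$ be a planar set of $n\ge2$ points with no four collinear points and
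no $t$ pairwise visible points, and let $L=\lceil\log_2n\rceil$. There is
$P'\subseteq P$ with $|P'|\ge n/2$ such that $G(P')$ has no clique of size
$(8tL)^3$ and no independent set of size $(8L)^3$.
\end{lemma}
\begin{proof}
Each pair has at most one blocker in $P$, and two pairs with the same
blocker are disjoint. Call $U\subseteq P$ \emph{rainbow} if no two pairs in
$U$ have the same blocker in $P$. Let $U$ be a maximal rainbow subset of
a nonempty set $W\subseteq P$. For each $x\in W\setminus U$, there is
$y\in U$ such that the blocker $z$ of $x,y$ also blocks a pair in $U$. The
points $y$ and $z$ determine $x$, so
$|W|\le|U|+|U|\binom{|U|}2\le|U|^3$. Thus any $q^3$ points include a
rainbow set of size $q$.

Form $P'$ by keeping each point independently with probability $1/2$.
A rainbow set of size $q=8tL$ has at least $q^2/(2t)-q/2\ge3qL$ blocked
pairs. It can be a clique of $G(P')$ only if all their blockers are
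discarded. A rainbow set of size $q=8L$ can be independent in $G(P')$ only
if it has $\binom q2\ge3qL$ blockers and all of them are kept. In either
case the probability is at most $n^{-3q}$, and there are at most $n^q$
sets to consider. So with probability greater than $1/2$ neither kind of
set occurs. Also $|P'|\ge n/2$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramsey}]
Take the least $j$ with $2^{D^2/2}\ge2n$. Then $2^{6j}j^4=\Theta(\log n)$,
and~\eqref{final} gives
\[
        \log T=O\bigl((\log n)^{5/6}(\log\log n)^{2/3}\bigr).
\]
Intersecting a point set with a halfplane yields an induced subgraph of
its visibility graph, and any number of points can be cut off in this way.
Cut $P_j$ down to $2n$ points, apply Lemma~\ref{thin} with $t=T$, and cut
the result down to $n$ points. The clique number is then
$O\bigl((T\log n)^3\bigr)$ and the independence number is $O(\log^3n)$.
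\end{proof}

For the last proof we need three results on a finite nonempty set
$A\subset\R^2$ and a real number $L\ge2$. Here $C_0$ is an absolute
constant.
\begin{enumerate}
\item[(i)] (Balog--Szemer\'edi--Gowers; see~\cite[Section~2.5]{TV}.) If
$a-b=a'-b'$ has at least $|A|^3/L$ solutions in $A$, then some
$A'\subseteq A$ has $|A'|\ge L^{-C_0}|A|$ and $|A'+A'|\le L^{C_0}|A'|$.
\item[(ii)] (Pl\"unnecke--Ruzsa; see~\cite[Section~6.5]{TV}.) If
$|A+A|\le L|A|$, then $|3A-2A|\le L^5|A|$.
\item[(iii)] (Sanders~\cite[Theorem~1.1]{Sanders}.) If $|A+A|\le L|A|$,
then $2A-2A$ contains a proper generalized arithmetic progression of
dimension at most $(\log2L)^{C_0}$ and size at least
$\exp\bigl(-(\log2L)^{C_0}\bigr)|A|$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $P$ be the set and $n=|P|$. We may assume $n\ge2t$, so that at least
$n^2/(2t)$ ordered pairs are blocked. Some ratio $\mu$ therefore satisfies
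$(1-\mu)x+\mu y\in P$ for at least $n^2/(2rt)$ pairs $(x,y)\in P^2$. Let
$f(z)$ count the representations of $z$ as a difference of two points of
$P$. Two applications of Cauchy--Schwarz give
\[
 \frac{n^3}{(2rt)^2}
 \le\bigl|\{(x,y,x',y')\in P^4:(1-\mu)(x-x')=\mu(y'-y)\}\bigr|
 \le\sum_zf(z)^2.
\]
By~(i), there is $A\subseteq P$ with $|A|\ge n/L$ and $|A+A|\le L|A|$,
where $L=(2rt)^{2C_0}$.

Let $\Pi\subseteq2A-2A$ be an arithmetic progression with at least two
terms. The set $A$ meets at least $|A|/s$ lines parallel to $\Pi$. Together
with~(ii), this gives
\[
          \frac{|A||\Pi|}s\le|A+\Pi|\le L^5|A|.
\]
So every side of the progression in~(iii) has at most $sL^5$ terms. Hence
$n\le L|A|\le L(esL^5)^{(\log2L)^{C_0}}$, which is of the required form.
\end{proof}

\section*{Acknowledgments and use of AI}

This work was prompted by Cambie's paper~\cite{Cambie}. The results and
the text were produced by an AI system. The proofs have not been refereed
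or formally verified.

\begin{thebibliography}{99}
\bibitem{Abel} Z.~Abel, B.~Ballinger, P.~Bose, S.~Collette,
V.~Dujmovi\'c, F.~Hurtado, S.~D. Kominers, S.~Langerman, A.~P\'or, and
D.~R. Wood, Every large point set contains many collinear points or an
empty pentagon, \emph{Graphs Combin.} 27 (2011), 47--60.

\bibitem{Unit} N.~Alon, T.~F. Bloom, W.~T. Gowers, D.~Litt, W.~Sawin,
A.~Shankar, J.~Tsimerman, V.~Wang, and M.~M. Wood, Remarks on the disproof
of the unit distance conjecture, arXiv:2605.20695 (2026).

\bibitem{AP} N.~Alon and H.~T. Pham, Random Cayley graphs and random
sumsets, arXiv:2509.02561 (2025).

\bibitem{Aloupis} G.~Aloupis, B.~Ballinger, S.~Collette, S.~Langerman,
A.~P\'or, and D.~R. Wood, Blocking colored point sets, in \emph{Thirty
Essays on Geometric Graph Theory}, Springer, 2013, 31--48.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, Improved bounds
for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

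\bibitem{Babai} L.~Babai, An anti-Ramsey theorem, \emph{Graphs Combin.} 1
(1985), 23--28.

\bibitem{Barat} J.~Bar\'at, V.~Dujmovi\'c, G.~Joret, M.~S. Payne,
L.~Scharf, D.~Schymura, P.~Valtr, and D.~R. Wood, Empty pentagons in point
sets with collinearities, \emph{SIAM J. Discrete Math.} 29 (2015),
198--209.

\bibitem{Behrend} F.~A. Behrend, On sets of integers which contain no
three terms in arithmetical progression, \emph{Proc. Natl. Acad. Sci. USA}
32 (1946), 331--332.

\bibitem{BDIMS} B.~B. Bhattacharya, S.~Das, S.~S. Islam, A.~Mohapatra, and
S.~Sen, Large planar point sets contain 4 collinear points or almost
7-cliques, and related results, arXiv:2609.25727 (2026).

\bibitem{Bonnet} \'E.~Bonnet, Large finite point sets have 4 collinear
points or a 6-clique, arXiv:2608.19468 (2026).

\bibitem{Cambie} S.~Cambie, Four collinear points or six visible points,
arXiv:2609.21035 (2026).

\bibitem{HKB} B.~Hujter and S.~Kisfaludi-Bak, 5 colorable visibility
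graphs have bounded size or 4 collinear points, arXiv:1410.7273 (2014).

\bibitem{KPW} J.~K\'ara, A.~P\'or, and D.~R. Wood, On the chromatic number
of the visibility graph of a set of points in the plane, \emph{Discrete
Comput. Geom.} 34 (2005), 497--506.

\bibitem{Matousek} J.~Matou\v sek, Blocking visibility for points in
general position, \emph{Discrete Comput. Geom.} 42 (2009), 219--223.

\bibitem{Monsky} P.~Monsky, On dividing a square into triangles,
\emph{Amer. Math. Monthly} 77 (1970), 161--164.

\bibitem{Pach} J.~Pach, Midpoints of segments induced by a point set,
\emph{Geombinatorics} 13 (2003), 98--105.

\bibitem{Pfender} F.~Pfender, Visibility graphs of point sets in the
plane, \emph{Discrete Comput. Geom.} 39 (2008), 455--459.

\bibitem{Pohoata} C.~Pohoata, Split primes and the Elekes--R\'onyai
problem, arXiv:2606.13619 (2026).

\bibitem{PW} A.~P\'or and D.~R. Wood, On visibility and blockers,
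\emph{J. Comput. Geom.} 1 (2010), 29--40.

\bibitem{Sanders} T.~Sanders, On the Bogolyubov--Ruzsa lemma, \emph{Anal.
PDE} 5 (2012), 627--655.

\bibitem{Sarkar} S.~Sarkar, Visibility cliques, cubic containers, and
dense orchard cores, arXiv:2605.00918 (2026).

\bibitem{SS} J.~Solymosi and M.~Stojakovi\'c, Many collinear $k$-tuples
with no $k+1$ collinear points, \emph{Discrete Comput. Geom.} 50 (2013),
811--820.

\bibitem{TV} T.~Tao and V.~H. Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.
\end{thebibliography}

\end{document}
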